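# Bounds on the Difference between Nuclear Shadowing in Neutrino and Charged-Lepton Deep Inelastic Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nuclear shadowing of $F_2$ in charged-current neutrino scattering is compared with that in charged-lepton scattering. The leading-order dipole formula is used with an arbitrary dipole cross section, so that all twists and all multiple scatterings are included. It is proved that the non-conservation of the light-quark axial current changes the amount of shadowing by at most the factor $(Q^2+3\mu^2)/(Q^2+2\mu^2)$, where $\mu$ is the light-quark mass. With charm included, explicit two-sided bounds are derived at every $Q^2$. For massless light quarks and $Q^2\ge 3m_c^2$, the amounts of shadowing in the two processes differ by at most the factor $5/4$, for any nucleus. Both factors are best possible. It is also found that, if the light quarks are massless and larger dipoles are more strongly shadowed, neutrino shadowing is the weaker one at low $Q^2$ and the stronger one at high $Q^2$.

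## I Introduction

Neutrino structure functions are measured on heavy targets. Their use in determining parton distributions and electroweak parameters therefore depends on whether a $W$ boson sees the same nuclear effects as a photon.

The question goes back to Adler's relation between forward neutrino and pion scattering, from which Bell predicted neutrino shadowing [1]. In 2006, Duan, Li and Shen [2] compared the CCFR and NuTeV data with nuclear parton distributions obtained without neutrino input. They concluded that shadowing of $F_2$ at small $x$ depends on the process. They argued that it should be weaker for neutrinos, because the axial current is only partially conserved. The size of the difference was left open.

The difference has been calculated in particular models by Boros, Londergan and Thomas, by Qiu and Vitev, by Brodsky, Schmidt and Yang, and by Kulagin and Petti [3]. A review is given in Ref. [4]. In the dipole approach [5], Barone et al. [6] studied the unequal charm and strange masses. Fiore and Zoller [7,8] and Gay Ducati, Machado and Machado [9] computed nuclear structure functions from specific dipole cross sections.

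Global analyses have not settled the matter. The nCTEQ group found tension between neutrino and charged-lepton data [10], while Paukkunen and Salgado attributed much of it to normalization [11]. Muzakka et al. [12] showed that the tension is relieved by removing the data at $x<0.1$, and that the apparent neutrino shadowing depends on the proton baseline. Some tension in the shadowing region remains in 2026 [13].

In this work, the possible process dependence is bounded for all dipole cross sections at once. The idea of bounding ratios of structure functions by ratios of wave functions is taken from Ewerz, Nachtmann and von Manteuffel [14], who applied it to photon scattering. In the massless parton model, equal light seas and $0\le c\le s$ give the elementary range $18/5\le F_2^\nu/F_2^l\le 9/2$ for the sea. The new step is to control all mass and higher-twist terms at finite $Q^2$, with no assumption on parton densities. The formalism is given in sect. II, the results and their proofs in sect. III, and a summary in sect. IV.

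## II Formalism for the structure functions at small $x$

The $u$, $d$ and $s$ quarks have a common mass $\mu\ge0$, and the charm quark has mass $m\ge\mu$. The third generation and the valence quarks are omitted. The Cabibbo angle then drops out, and the two structure functions $F_2$ are

$$
F^l[\sigma]={\cal N}\!\int\! d^2r\,\sigma(r)\Big(\tfrac23\rho_\mu+\tfrac49\rho_m\Big),\qquad
F^\nu[\sigma]=2{\cal N}\!\int\! d^2r\,\sigma(r)\big(\rho_{\mu\mu}+\rho_{m\mu}\big), \tag{1}
$$

with ${\cal N}=N_c/8\pi^4$. The first term in each expression is called its light part.

Put $\bar z=1-z$, $u=z\bar z\le\frac14$ and $\varepsilon^2=uQ^2+\bar z m_1^2+zm_2^2$. The wave functions of Ref. [5] and of Eqs. (40)–(43) of Ref. [7] give

$$
\rho_{m_1}=Q^2\!\int_0^1\! dz\,\big[(1-2u)\varepsilon^2K_1^2+(m_1^2+4u^2Q^2)K_0^2\big]_{m_2=m_1}, \tag{2}
$$

$$
\begin{aligned}
\rho_{m_1m_2}=\int_0^1\! dz\,\Big\{&\big[Q^2(1-2u)+m_1^2+m_2^2\big]\varepsilon^2K_1^2\\
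&+\big[Q^2(\bar z^2m_1^2+z^2m_2^2)+(\varepsilon^2+uQ^2)^2+m_1^2m_2^2\big]K_0^2\Big\},
\end{aligned} \tag{3}
$$

where $K_i=K_i(\varepsilon r)$. For equal masses, the effect of the axial current is the last term of

$$
\rho_{\mu\mu}=\rho_\mu+2\mu^2\int_0^1dz\,\varepsilon^2(K_1^2+K_0^2). \tag{4}
$$

Let $\sigma_N$ be the dipole cross section of a free nucleon and $\sigma_A$ that of the nucleus per nucleon. They are taken at the same energy variable for all flavors and both probes. Apart from convergence of (1), it is assumed only that

$$
0\le\sigma_A(r)\le\sigma_N(r). \tag{5}
$$

This covers Glauber rescattering, inelastic corrections, gluon shadowing and saturation, provided no dipole is anti-shadowed. The nuclear ratios are $R_i=F^i[\sigma_A]/F^i[\sigma_N]$, with $i=l,\nu$.

**Removal of the Bessel functions.** With $s=r^2/2\tau$, Macdonald's product formula [15] gives the first line of

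$$
\begin{pmatrix}K_0^2\\ \varepsilon^2K_1^2\end{pmatrix}
=\frac1{r^2}\int_0^\infty d\tau\,e^{-\tau}K_0(\tau)\begin{pmatrix}s\\1+s\varepsilon^2\end{pmatrix}e^{-s\varepsilon^2}.
$$

The second line follows from $\partial(\varepsilon^2K_1^2)/\partial\varepsilon^2=\varepsilon^2\,\partial K_0^2/\partial\varepsilon^2$. Each kernel therefore has the form

$$
\rho(r)=\frac2{r^4}\int_0^\infty d\tau\,\tau e^{-\tau}K_0(\tau)\,\tilde\rho(s). \tag{6}
$$

The weight is positive and independent of the masses. A linear inequality among the $\tilde\rho$, valid for all $s$, thus holds for the structure functions of any $\sigma\ge0$.

Introduce

$$
q=sQ^2,\quad n=s\mu^2,\quad d=s(m^2-\mu^2),\quad y=qu,\quad \langle f\rangle=\int_0^1dz\,e^{-y}f .
$$

The ratios $t_0=n/q=\mu^2/Q^2$ and $t=d/q=(m^2-\mu^2)/Q^2$ do not depend on $s$. With

$$
V_0=\langle1-2u+y(1+2u)\rangle,\qquad V_1=2\langle1-u\rangle,\qquad v_i=qV_i,
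$$

Eqs. (2)–(4) become

$$
\begin{aligned}
\tilde\rho_\mu&=e^{-n}(v_0+nv_1), &\tilde\rho_{\mu\mu}&=\tilde\rho_\mu+2ne^{-n}\langle1+2y+2n\rangle,\\
\tilde\rho_m&=e^{-n-d}\big[v_0+(n+d)v_1\big],\quad &\tilde\rho_{m\mu}&=e^{-n-d}(Y_0+nY_1+n^2Y_2).
\end{aligned} \tag{7}
$$

Here

$$
Y_0=\langle e^{zd}(g_0+g_1d+g_2d^2)\rangle,\quad
Y_1=\langle e^{zd}[2(1+q+y)+(2+4\bar z)d]\rangle,\quad Y_2=4\langle e^{zd}\rangle,
$$

$$
g_0=q[1-2u+y(1+2u)],\qquad g_1=1+2q\bar z(1+u),\qquad g_2=\bar z+\bar z^2 .
$$

**Moment identities.** Integrating the $z$ derivative of $(1-2z)u^je^{-y}$ for $j=0,1,2$ gives

$$
\langle q(1-4u)+2\rangle=2,\qquad \langle y(1-4u)\rangle=\langle1-6u\rangle,\qquad \langle y^2(1-4u)\rangle=\langle y(2-10u)\rangle. \tag{8}
$$

The second identity implies $\langle u\rangle\le\frac16\langle1\rangle$ and $V_0=\frac23\langle1+2y+uy\rangle$. Hence

$$
\langle\tfrac23+\tfrac43y\rangle\le V_0\le\langle\tfrac23+\tfrac32y\rangle,\qquad \tfrac53\langle1\rangle\le V_1\le2\langle1\rangle. \tag{9}
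$$

The first two identities also give

$$
v_0=\langle2q-8y+6y^2\rangle=4+\langle6y^2-4\rangle,\qquad v_1=4+\langle6y-4\rangle. \tag{10}
$$

These functions satisfy

$$
v_0\le6,\qquad v_1\le6. \tag{11}
$$

The bound on $v_1$ follows from $6y-4\le2e^y$. For $v_0$, put $p=q/4$ and $\xi=|1-2z|$, so that $y=p(1-\xi^2)$. Expansion of $e^{p\xi^2}$ gives $e^p(6-v_0)=\sum_jc_jp^j/j!$, with

$$
c_j=2+\frac4{2j+1}-\frac{48j(j-1)}{(2j-3)(4j^2-1)} .
$$

The first six values are $6,\frac{10}3,-\frac{18}5,-\frac6{35},\frac{194}{315},\frac{226}{231}$. For $j\ge6$ the last fraction is below $12/(2j-3)$, so $c_j>0$. The first six terms of the series exceed, coefficient by coefficient, the non-negative polynomial

$$
(p-3.6)^2(0.37+0.45p+0.082p^2+0.008p^3).
$$

This proves (11).

**Expansion in the mass difference.** Write $Y_0=\sum_kC_kd^k/k!$ and $Y_1=\sum_kB_kd^k/k!$. Thus

$$
C_k=\langle z^kg_0+kz^{k-1}g_1+k(k-1)z^{k-2}g_2\rangle .
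$$

Moving the derivatives off $z^k$ by parts, and treating $B_k$ in the same way, one finds

$$
\begin{aligned}
C_k&=2+2\big\langle z^k\,[1+q\bar z(1+\bar z)(3+q\bar z^2)]\big\rangle &&(k\ge2),\\
B_k&=2+\big\langle z^k\,(6+2y+8q\bar z^2)\big\rangle &&(k\ge1).
\end{aligned} \tag{12}
$$

The constants are the boundary terms at $z=1$. In these ranges both sequences decrease with $k$ and stay above 2. This property controls the charm mass to all orders.

The lowest coefficients follow from their definitions by symmetrizing under $z\leftrightarrow\bar z$. With $D_k=C_k-v_0/2$,

$$
\begin{aligned}
&C_0=v_0,\qquad D_1=\langle1+q+y\rangle,\qquad D_2=\langle3-2u+(1+2u)(3y-y^2)\rangle,\\
&D_3=\big\langle\tfrac32+6u+\tfrac32y+6uy-\tfrac32y^2(1+2u)\big\rangle=q^{-1}\langle15y+15y^2-9y^3\rangle,\\
&B_0=v_1+\langle2+4y\rangle,\quad B_1=\tfrac12v_1+\langle5+2y\rangle,\quad B_2=\tfrac12v_1+\langle3+6u-2uy\rangle .
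\end{aligned} \tag{13}
$$

The second form of $D_3$ uses (8). Symmetrizing (12) gives in addition

$$
C_2=2+\langle1-2u+3y(1+2u)+2y^2(1-u)\rangle. \tag{14}
$$

By (8) and (10)–(14), all of $v_i$, $C_k$ and $B_k$ are bounded uniformly in $q$ and $k$. As $q\to\infty$, one has $\langle y^j\rangle\to0$ and $\langle q\rangle\to2$. Then $v_0,v_1,C_0,C_1,B_0\to4$, and the other coefficients tend to 2. With $h(x)=(1+x)e^{-x}$,

$$
\tilde\rho_\mu,\ \tilde\rho_{\mu\mu}\to4h(n),\qquad \tilde\rho_m\to4h(n+d),\qquad \tilde\rho_{m\mu}\to2h(n)+2h(n+d). \tag{15}
$$

## III Results and discussion

Suppose that $L_-\le F^\nu[\sigma]/F^l[\sigma]\le L_+$ for all $\sigma\ge0$, and put $\kappa=L_+/L_-$. By (5), this applies to $\sigma_N$, to $\sigma_A$ and to $\sigma_N-\sigma_A$. Outside the trivial cases $\sigma_A=0$ and $\sigma_A=\sigma_N$, it follows that

$$
\frac1\kappa\le\frac{1-R_\nu}{1-R_l}\le\kappa,\qquad \frac1\kappa\le\frac{R_\nu^{-1}-1}{R_l^{-1}-1}\le\kappa. \tag{16}
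$$

Maximizing over $R_l$ in the second relation gives

$$
|R_\nu-R_l|\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}. \tag{17}
$$

If the ratio of the two kernels comes arbitrarily close to both $L_-$ and $L_+$, then $\kappa$ cannot be reduced. To see this, concentrate $\sigma_N$ near two such radii with adjustable weights, and shadow one of them completely and the other not at all.

### A. The light-quark axial current

**Theorem 1.** *For every $Q^2>0$ and $\sigma\ge0$, the light parts satisfy*

$$
3(1+2t_0)\le F^\nu_{\rm light}/F^l_{\rm light}\le3(1+3t_0). \tag{18}
$$

*Their nuclear ratios obey (16) and (17) with*

$$
\kappa=\frac{Q^2+3\mu^2}{Q^2+2\mu^2},
$$

*and this value is optimal at each $Q^2$.*

*Proof.* By (7), it is enough to show

$$
2(V_0+nV_1)\le2\langle1+2y+2n\rangle\le3(V_0+nV_1).
$$

Both inequalities follow from (9).

For optimality, take $\mu>0$. As $r\to0$, the term $\varepsilon^2K_1^2\simeq r^{-2}$ dominates, and (2) and (4) give the upper value in (18). As $r\to\infty$, the $z$ integrals concentrate at $u=0$ and $K_0/K_1\to1$, which gives the lower value. ∎

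For the customary $\mu=0.14$ GeV [16] and $Q^2\ge1\ {\rm GeV}^2$, the axial current therefore changes the light-quark value of $1-R$ by less than 2% of itself.

A similar bound holds without the assumption of a frozen dipole size. Replace $\int d^2r\,\sigma\varepsilon^2K_1^2$ and $\int d^2r\,\sigma\varepsilon^2K_0^2$ by two arbitrary non-negative functions of $z$, the P-wave and S-wave cross sections, each obeying (5). This allows for a finite coherence length, as in the Green function method [17]. It requires that the propagation of the pair conserve the quark helicities and not depend on them or on the current.

In (4) both functions have weight $2\mu^2$. In (2) their weights are $Q^2$ times

$$
1-2u\in[\tfrac12,1],\qquad \frac{t_0+4u^2}{t_0+u}\in\Big[\frac2{1+\sqrt{1+1/(4t_0)}},\,1\Big].
$$

Comparing the weights at each $z$ proves (16) for the light parts with

$$
\kappa'=\frac{1+t_0\max\{4,\ 1+\sqrt{1+1/(4t_0)}\}}{1+2t_0}. \tag{19}
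$$

For the same $\mu$ and $Q^2\ge1\ {\rm GeV}^2$, one has $\kappa'<1.06$. If charm production makes up a fraction $f_c$ of the free-nucleon $F^\nu$ and is not anti-shadowed, then at any coherence length

$$
1-R_\nu\ge(1-f_c)(1-R_l^{\rm light})/\kappa'. \tag{20}
$$

### B. The complete structure functions

**Theorem 2.** *For every $Q^2>0$, $m\ge\mu\ge0$ and $\sigma\ge0$, one has $L_-\le F^\nu/F^l\le L_+$, where*

$$
L_-=\min\Big\{\frac{18}5+\frac95t,\ 4\Big\}+6t_0,\qquad
L_+=\frac92+\min\Big\{\frac92t^2,\ \frac{27}{10}t\Big\}+27t_0 . \tag{21}
$$

*In particular, for $\mu=0$, $m>0$ and all $Q^2\ge3m^2$,*

$$
\frac45\le\frac{1-R_\nu}{1-R_l}\le\frac54,\qquad |R_\nu-R_l|\le9-4\sqrt5<0.056. \tag{22}
$$

*The constants in (22) are the best ones valid throughout this range of $Q^2$.*

*Proof of the lower bound.* Put $\lambda=\frac65+\eta$ with $\eta=\min\{\frac35t,\frac2{15}\}$. Then $\lambda-1\le\frac13$ and $\eta v_i\le\frac35dV_i$. By the proof of Theorem 1, it suffices to show

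$$
\tilde\rho_{m\mu}-(\lambda-1)\tilde\rho_\mu-\tfrac23(\lambda+2n/q)\,\tilde\rho_m\ge0 .
$$

Multiplied by $e^{n+d}$, the left side is a quadratic polynomial in $n$. Each of its coefficients will be shown to be non-negative.

The coefficient of $n^0$ is $Y_0-(\lambda-1)e^dv_0-\frac23\lambda(v_0+dv_1)$. It is at least

$$
d\Big[C_1-\frac{v_0}5-\frac{4v_1}5-V_0\Big]+\frac{d^2}2\Big[C_2-\frac{v_0}3-\frac{6V_0}5-\frac{4V_1}5\Big]+\sum_{k\ge3}\frac{d^k}{k!}\Big[C_k-\frac{v_0}3\Big].
$$

By (9), (10) and (13), the first bracket equals

$$
\langle1+\tfrac15y+\tfrac95y^2\rangle-V_0\ge\langle\tfrac13-\tfrac{13}{10}y+\tfrac95y^2\rangle>0 .
$$

By (10) and (14), the second bracket equals

$$
\tfrac23+\langle-\tfrac7{15}+2u+\tfrac95y(1+2u)-2uy^2\rangle\ge\tfrac23-\tfrac12\langle1+y^2\rangle\ge\tfrac16,
$$

where $1+y^2\le e^y$ was used. The remaining brackets are non-negative by (11) and (12).

The coefficient of $n^1$ is at least

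$$
\Big[B_0-v_1-\frac{4V_0}3\Big]+d\Big[B_1-\frac{v_1}3-\frac{7V_1}3\Big]+\sum_{k\ge2}\frac{d^k}{k!}\Big[B_k-\frac{v_1}3\Big].
$$

Every bracket is non-negative by (9) and (11)–(13). The coefficient of $n^2$ is $Y_2-\frac43V_1>0$.

*Proof of the upper bound.* It must be shown, for both $\eta=\frac32t^2$ and $\eta=\frac9{10}t$, that

$$
\big(\tfrac32+\eta+9n/q\big)\big(\tilde\rho_\mu+\tfrac23\tilde\rho_m\big)-\tilde\rho_{\mu\mu}-\tilde\rho_{m\mu}\ge0 .
$$

Multiply again by $e^{n+d}$. The coefficient of $n^2$ is at least $e^d(9V_1-8\langle1\rangle)>0$.

Since $\langle2+4y\rangle\le3V_0$, the coefficient of $n^1$ is at least

$$
e^d(\tfrac12v_1+6V_0)+v_1+6V_0+6dV_1-Y_1 .
$$

This is non-negative at each order in $d$. For $k=0,1$ this follows from (9) and (13). For $k\ge2$ it follows from $B_k\le B_2\le\frac12v_1+4\langle1\rangle$.

The coefficient of $n^0$ is

$$
\Sigma=\frac{v_0}2+d\langle q-3y-1\rangle-\sum_{k\ge2}D_k\frac{d^k}{k!}+\eta\Big[v_0e^d+\frac23(v_0+dv_1)\Big].
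$$

Denote its coefficient of $d^k/k!$ at fixed $q$ by $\Sigma_k$. By (12), $D_k\le D_3$ for $k\ge3$.

(i) Let $\eta=3d^2/(2q^2)$. Equations (9) and (13) give

$$
q\Sigma_3=9V_0+6V_1-qD_3\ge\langle16-3y-15y^2+9y^3\rangle\ge6\langle1\rangle,
$$

$$
q\Sigma_k\ge18V_0-qD_3\ge\langle12+9y-15y^2+9y^3\rangle\ge12\langle1\rangle\qquad(k\ge4).
$$

The first cubic has its minimum on $y\ge0$ at $(5+\sqrt{34})/9$, where it exceeds 6.3. The second estimate uses $9-15y+9y^2>0$. Keeping the terms with $k\le4$,

$$
\frac\Sigma q\ge\frac{1+5t^2}2V_0+t\langle q-3y-1\rangle-\frac{qt^2}2D_2+\Big(qt^3+\frac{q^2t^4}2\Big)\langle1\rangle .
$$

Now use $V_0\ge\langle\frac23+y(1+2u)\rangle$, with $\frac12(1+5t^2)\ge2t$ in the term containing $y$. Also $D_2\le\frac{47}8\langle1\rangle$, since $3y-y^2\le\frac94$. Finally,

$$
\tfrac13-t+\tfrac53t^2+\tfrac12q^2t^4\ge\tfrac{11}{12}t^2+\tfrac12q^2t^4\ge\tfrac43qt^3 .
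$$

Together these give

$$
\frac\Sigma q\ge qt\,\big\langle1-u+4u^2-\tfrac{47}{16}t+\tfrac73t^2\big\rangle\ge qt\big(\tfrac{15}{16}-\tfrac{47}{16}t+\tfrac73t^2\big)\langle1\rangle\ge0,
$$

because $(47/16)^2<35/4$.

(ii) Let $\eta=9d/(10q)$. Equations (9) and (13), with $q\ge4y$ and $D_3\le\langle\frac52+3y\rangle$, give

$$
\Sigma_1\ge3\langle y\rangle,\qquad \Sigma_2\ge\langle\tfrac8{15}-\tfrac{21}{10}y\rangle,\qquad
\Sigma_k\ge\langle\tfrac35k-\tfrac52+(\tfrac65k-3)y\rangle\quad(k\ge3).
$$

Dropping only non-negative terms,

$$
\Sigma\ge\frac{d^2}{720}(192-84d-3d^2+3d^3+d^4)\langle1\rangle+\frac d{20}(60-21d+2d^2)\langle y\rangle .
$$

The quadratic has negative discriminant. The quartic equals $3(d-2)^2(d+3)+(d^4-60d+156)$, and $d^4-60d>-112$. Hence $\Sigma\ge0$, and (21) is proved.

*Proof of (22).* For $\mu=0$ and $t\le\frac13$,

$$
\kappa=\max\Big\{\frac54\,\frac{1+t^2}{1+t/2},\ \frac98(1+t^2)\Big\}\le\frac54,
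$$

so (16) and (17) give (22).

For optimality, let $Q^2\to\infty$ at fixed $r$. By (6) and (15), the ratio of the kernels tends to $9(3+g)/(6+4g)$. Here $g(r)$ is the average of $h(m^2r^2/2\tau)$ with the weight in (6). It tends to 1 as $r\to0$ and to 0 as $r\to\infty$. Thus both $18/5$ and $9/2$ are approached, and the remark after (17) applies. ∎

Table 1 evaluates the bounds with the charm mass of Ref. [2]. Equation (21) is not claimed to be optimal at each finite $Q^2$.

**Table 1.** Bounds from (16) and (21) for $m=1.31$ GeV and $\mu=0.14$ GeV, rounded outward.

| $Q^2$ (GeV$^2$) | $L_-$ | $L_+$ | $\kappa$ | $R_\nu$ if $R_l=0.85$ |
|---|---|---|---|---|
| 2 | 4.05 | 7.06 | 1.74 | 0.765–0.908 |
| 4 | 4.02 | 5.45 | 1.36 | 0.807–0.885 |
| 8 | 3.99 | 4.77 | 1.20 | 0.826–0.872 |
| 20 | 3.75 | 4.56 | 1.22 | 0.823–0.873 |
| $\infty$ | 3.60 | 4.50 | 1.25 | 0.819–0.877 |

### C. The sign of the difference

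Now keep the cross sections fixed as $Q^2$ varies. Assume

$$
c\min(r^2,r_0^2)\le\sigma_N(r)\le c'\min(r^a,r_0^a)
$$

for some positive constants. Assume also that $\varrho(r)=\sigma_A/\sigma_N$ is non-increasing and not constant. The Glauber formula has this property whenever $\sigma_N$ increases with $r$.

**Theorem 3.** *Under these assumptions:*

*(a) if $\mu=0<m$, then $R_\nu>R_l$ for all sufficiently small $Q^2$;*

*(b) if $m>\mu\ge0$, then $R_\nu<R_l$ for all sufficiently large $Q^2$.*

*Proof.* (a) The kernel of $F^l/Q^2$ is bounded by a constant times $r^{-2}$, since $\varepsilon^2K_0^2\le\varepsilon^2K_1^2\le r^{-2}$. As $Q^2\to0$, its light part tends to a positive multiple of $r^{-2}$. By Fatou's lemma $F^l[\sigma_N]/Q^2$ diverges, while any bounded range of $r$ contributes a bounded amount. Hence $R_l\to\varrho(\infty)$.

The neutrino functions $\tilde\rho$ are bounded by a constant times $\min(1,q+d)$. By (6), their kernels are dominated by a constant times $\min(r^{-2},r^{-4})$. The light kernel tends to zero, and $\rho_{m0}$ has a strictly positive limit. So $R_\nu$ tends to an average of $\varrho$ with an everywhere positive weight, which exceeds $\varrho(\infty)$.

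(b) Put $\delta=F^\nu-\frac{18}5F^l$. Then

$$
R_\nu-R_l=\frac{\delta[\sigma_N]}{F^\nu[\sigma_N]}\Big(\frac{\delta[\sigma_A]}{\delta[\sigma_N]}-R_l\Big). \tag{23}
$$

The transformed kernel of $\delta$ vanishes at $n=d=0$. By (7) and the uniform bounds on the coefficients, its modulus is at most a constant times $\min(1,n+d)$. By (15), it tends to $\frac{12}5{\cal N}[h(n)-h(n+d)]>0$. Dominated convergence shows that $\delta[\sigma_N]$ has a finite positive limit, and that $\delta[\sigma_A]/\delta[\sigma_N]$ has a limit strictly below $\varrho(0^+)$.

The kernel of $F^l$ is bounded by a constant times $r^{-4}$, and its limit behaves as $r^{-4}$ at small $r$. Thus $F^l[\sigma_N]$ diverges, while radii above any fixed value contribute a bounded amount. Hence $R_l\to\varrho(0^+)$, and (23) is eventually negative. ∎

The reversal has a simple origin. At low $Q^2$, the non-conserved charm-strange current supplies small, weakly shadowed dipoles to the $W$. At high $Q^2$, the excess $\delta$ measures the strange sea minus the charm sea, which comes from large, strongly shadowed dipoles.

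### D. Range of validity

The theorems are exact statements about (1), which is expected to apply at $x\lesssim0.01$. They do not include valence quarks, next-to-leading-order wave functions, or a flavor-dependent shift of the energy variable.

They also exclude non-perturbative differences between vector and axial hadronic states. Such differences matter near $Q^2=0$, where the perturbative wave function falls short of the Adler value of $F_L$ [8].

The data that cause tension in the global fits lie mostly at $0.01\lesssim x\lesssim0.1$, where the coherence length is finite. There the relevant statements are (19) and (20), and they concern the sea contribution. No fit to data has been made here.

## IV Concluding remarks

The process dependence of shadowing proposed in Ref. [2] has been bounded for every nucleus and every dipole cross section satisfying (5). The light-quark axial current changes the amount of shadowing by at most the factor $(Q^2+3\mu^2)/(Q^2+2\mu^2)$. With charm included, the bounds (21) hold at all $Q^2$. For massless light quarks and $Q^2\ge3m_c^2$ they give the optimal factor $5/4$.

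Under the assumptions of Theorem 3, the expectation of weaker neutrino shadowing is confirmed at low $Q^2$, and the ordering is reversed at high $Q^2$.

If shadowing of the small-$x$ sea were established for charged leptons and found absent for neutrinos, no choice of quark masses or of cross sections obeying (5) could explain it. The cause would have to lie among the effects listed in sect. III D, or in anti-shadowing of some dipole sizes.
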